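\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\FO}{\mathcal{O}}
\newcommand{\FC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FG}{\mathcal{G}}
\newcommand{\FX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\pBPS}{p\mathrm{BPS}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
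\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}

\begin{document}

\title{$\chi$-independence of $p$-adic BPS invariants from Lang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli of sheaves, BPS invariants, $p$-adic integration, index of a curve}

\begin{abstract}
Carocci, Orecchia and Wyss attached $p$-adic BPS invariants to moduli spaces of
1-dimensional sheaves on del Pezzo and K3 surfaces, and showed that they do not
depend on the Euler characteristic. We give a more elementary proof. Tate duality
and the duality theory of Picard stacks are replaced by Lang's theorem, applied to
a regular model of a curve, and the pigeonhole principle. The codimension estimate
behind the canonical measure is reduced to a tangent space computation.
\end{abstract}
\maketitle

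\section{Introduction}

BPS invariants are the integers, or in refined form the cohomology groups, that
underlie the Donaldson--Thomas counts of semi-stable sheaves on a Calabi--Yau
3-fold. For 1-dimensional sheaves they are expected to depend on the curve class
$\beta$ but not on the Euler characteristic $\chi$. For local del Pezzo surfaces
this is a theorem of Maulik--Shen \cite{MS23}, completed in the non-toric case by
Yuan \cite{Yu23}. Carocci, Orecchia and Wyss \cite{COW24} found an arithmetic
counterpart, in which the invariant is an integral over a local field. In this note
we prove their theorem without any arithmetic duality.

\subsection{The $p$-adic BPS function}
Let $F$ be a non-archimedean local field, $\FO$ its valuation ring and
$k=\mathbb F_q$ its residue field. Let $S$ be a del Pezzo or K3 surface over $\FO$,
and $\beta$ an ample, base point free class of arithmetic genus $g$. Write
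$\M_{\beta,\chi}$ for the moduli space of semi-stable 1-dimensional sheaves, $n$
for its dimension over $\FO$, and $h_\chi\colon\M_{\beta,\chi}\to B=|\beta|$ for
the support map. Almost every $\FO$-point of $\M_{\beta,\chi}$ has a Brauer class,
which obstructs its being represented by a sheaf over $F$. The Hasse invariant
turns this class into a root of unity $\varphi_{\beta,\chi}$. For
$x\in\M_{\beta,\chi}(k)$ one integrates over the points reducing to $x$, with
respect to the canonical measure:\footnote{In \cite{COW24} the integral is preceded
by a factor $q^{-n}$. Since $\FO$ has Haar measure $1$, a residue disc of a smooth
$\FO$-scheme already has volume $q^{-n}$. So the factor must be dropped, or the
measure multiplied by $q^n$, for part (1) of the theorem to hold as stated.
Part (2) is not affected.}
\begin{equation}\label{eq:def}
\pBPS_{\beta,\chi}(x)=\int_{\M_{\beta,\chi}(\FO)_x}\varphi_{\beta,\chi}^g\,d\mu_{can}.
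\end{equation}
Precise definitions are given in Sections \ref{sec:sheaves} and \ref{sec:int}.

\begin{theorem}[{\cite[Theorem 1.2.2]{COW24}}]\label{thm:intro}
Let $S/\FO$ be a del Pezzo surface, or a K3 surface for which
Assumption~\ref{ass:K3} holds.
\begin{enumerate}
\item If $(\beta,\chi)$ is generic, that is, if all semi-stable sheaves are stable,
then $\pBPS_{\beta,\chi}\equiv q^{-n}$.
\item For every $y\in B(k)$, the sum
$\sum_{x\in h_\chi^{-1}(y)(k)}\pBPS_{\beta,\chi}(x)$ is independent of $\chi\in\BZ$.
\end{enumerate}
\end{theorem}

\subsection{The idea of the proof}
Fubini's theorem reduces (2) to a statement about a single smooth curve $C/F$. Its
only difficult part is the following implication: if every point of
$\Pic^0_{C/F}(F)$ comes from a line bundle on $C$, then $\Pic^1_{C/F}(F)$ is
non-empty.

Write $\deg\Pic(C)=I\BZ$ with $I>0$. The hypothesis says that
\[
\deg\colon\Pic_{C/F}(F)/\Pic(C)\longrightarrow\BZ/I\BZ
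\]
is injective, and the conclusion says that it is surjective. So it is enough to find
one element of order at least $I$ on the left. We obtain it by solving an equation
$\sigma^*L\otimes L^{-1}\cong\FO(V)$ on a regular model of $C$, where $\sigma$ is
Frobenius and $V$ is an explicit vertical divisor.

\subsection{Relation to earlier work}
The proof in \cite{COW24} derives the implication above from Tate duality for the
Jacobian. To apply that theorem, it matches the gerbe on $\Pic^0$ with the torsor
$\Pic^1$, using the duality theory of commutative group stacks and the self-duality
of the Picard stack. We use none of these. In the del Pezzo case, \cite{COW24} also
needs a codimension estimate, which rests on Yuan's equidimensionality theorem, an
inequality of Maulik--Shen and the irreducibility of compactified Jacobians. We need
the estimate only for stable sheaves and only for part (1), and we prove it directly.
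For $S=\mathbb P^2$ such estimates go back to Le Potier \cite{LP93}; see also
\cite{IL15}. We keep from \cite{COW24} the gauge form, the use of Fubini's theorem and
the final character sum. These ideas originate with Groechenig--Wyss--Ziegler
\cite{GWZ20}.

The statements about curves in Section~\ref{sec:curves} are classical.
Lemma~\ref{lem:index} is one inequality in a theorem of Roquette \cite{Ro66} and
Lichtenbaum \cite{Li69}, and Lemma~\ref{lem:det} underlies Lichtenbaum's relations
between period and index. Stix \cite[\S\S2 and 4]{St10} gives an account of both, of
the degree map above, and of the computation of $I$ on a regular model. Since the
theorem of Roquette and Lichtenbaum contains the difficulty, we prove the part we
need. Another known route to it goes through purity and the vanishing of the Brauer
group of a regular model; compare \cite{CTS96}. Lemma~\ref{lem:lang} is an elementary
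substitute for these two results, in the spirit of the computations of Bosch--Liu
\cite{BL99}.

Theorem~\ref{thm:intro} has since been used in \cite{GWZ24} to reprove the
$\chi$-independence of intersection cohomology for del Pezzo surfaces. For recent work
on K3 surfaces see \cite{DHKSV26} and \cite{GWZ26}; the latter is known to us only by
its title.

\section{Moduli spaces of sheaves}\label{sec:sheaves}

\subsection{Setting}\label{sec:setting}
Let $S/\FO$ be a smooth projective family of del Pezzo or K3 surfaces with a
polarisation $H$, and let $\beta$ be ample and base point free on both fibres. Kodaira
vanishing holds for these surfaces in every characteristic
(\cite[Theorems 1.3 and 1.4]{KN22}, \cite[Chapter 2, Proposition 3.1]{Hu16}). Hence
$B=|\beta|$ is a projective space over $\FO$, and every fibre of the universal curve
$\FC\to B$ has $h^0(\FO_{\FC_b})=1$ and $h^1(\FO_{\FC_b})=g$. Therefore $\Pic_{\FC/B}$
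is a smooth group algebraic space of relative dimension $g$ over $B$
\cite[8.3/1 and 8.4/2]{BLR90}. Let $B^{sm}\subset B$ be the locus of smooth curves.

The support of a sheaf always means its Fitting support. Let $\BM_{\beta,\chi}$ be the
stack of Gieseker semi-stable pure 1-dimensional sheaves with support in $|\beta|$ and
Euler characteristic $\chi$. It has a moduli space $\M_{\beta,\chi}$, projective over
$\FO$, and it is a $\BG_m$-gerbe over the geometrically stable locus
$\M^{st}_{\beta,\chi}$ \cite{La04}. This locus is smooth over $\FO$. Indeed, on a del
Pezzo surface $\Ext^2(\FF,\FF)=\Hom(\FF,\FF\otimes K_S)^\vee=0$. On a K3 surface the
trace identifies the obstruction to deforming $\FF$ with the obstruction to deforming
$\det\FF=\FO_S(\beta)$, which vanishes \cite{Mu84}, \cite[\S4.5]{HL10}.

Let $U_{\beta,\chi}\subset\M^{st}_{\beta,\chi}$ be the open subscheme of sheaves that
are line bundles on their support. It is also open in the part
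$\Pic^{\chi+g-1}_{\FC/B}$ of total degree $\chi+g-1$, and the two agree over $B^{sm}$.
In the K3 case we use only the following part of \cite[Assumption 3.2.1]{COW24}.

\begin{assumption}\label{ass:K3}
The sheaves that are not line bundles on their support have codimension at least two in
$\BM_{\beta,\chi}$.
\end{assumption}

As in \cite{COW24}, it is understood that $B^{sm}$ is non-empty and that the integrals
\eqref{eq:def} converge absolutely. When $F$ is a $p$-adic field, the first point is
Bertini's theorem and the second is checked in Remark~\ref{rmk:conv}. The
characteristic of $F$ plays no other role.

\subsection{The locus of line bundles}
This subsection is not used in the proof of Theorem~\ref{thm:intro}(2). Here $S$ is a
del Pezzo surface over an algebraically closed field.

\begin{proposition}\label{prop:codim}
The complement of $U_{\beta,\chi}$ in $\M^{st}_{\beta,\chi}$ has codimension at least two.
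\end{proposition}

Stability enters through the following inequality.

\begin{lemma}\label{lem:stab}
Let $\FF$ be stable, $\FF'\subset\FF$ a subsheaf of finite colength, and
$\psi\colon\FF'\to\FF\otimes K_S$ a non-zero map. Let $\FG$ be the quotient of
$\FF/\ker\psi$ by its $0$-dimensional torsion, $\Gamma$ its support, and $j$ the
colength of the image of $\FF'$ in $\FG$. Then $j\geq-K_S\cdot\Gamma$, and if equality
holds then $\psi$ is an isomorphism.
\end{lemma}

\begin{proof}
As $\im\psi$ is pure, it is isomorphic to the image of $\FF'$ in $\FG$. So the subsheaf
$\im\psi\otimes K_S^{-1}$ of $\FF$ has support $\Gamma$ and Euler characteristic
$\chi(\FG)-j-K_S\cdot\Gamma$. Since $\FG$ is a quotient of $\FF$ with the same support,
stability says that this number is at most $\chi(\FG)$, with equality only if the
subsheaf and the quotient are both all of $\FF$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:codim}]
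Let $Z_r\subset\M^{st}_{\beta,\chi}\times S$ be the locally closed set of pairs
$(\FF,p)$ for which $Q=\FF/\fm_p\FF$ has dimension $r$. Near $p$, such a sheaf is the
cokernel of an injective $r\times r$ matrix $T$ with entries in $\fm_p$, and $\det T$
defines its support. We must show that $\dim Z_r\leq n-2$ for $r\geq2$.

The fibre of $Z_r$ over $p$ is cut out near $\FF$ by the condition that the deformed
matrix vanishes at $p$. Its tangent space is therefore the kernel of the natural map
\[
\rho\colon\Ext^1(\FF,\FF)\to\Ext^1(\FF,Q),\qquad T+\epsilon T'\mapsto T'(p),
\]
whose target has dimension $r^2$. We claim that
\begin{enumerate}
\item[(a)] $\rk\rho\geq3$ for every $p$;
\item[(b)] $\rk\rho=r^2\geq4$ for $p$ in a dense subset of $S$ that does not depend on $\FF$.
\end{enumerate}
Then a component of $Z_r$ has dimension at most $(n-3)+1$ if it does not dominate $S$,
and at most $(n-4)+2$ if it does, which proves the proposition.

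By Serre duality, $\rk\rho$ is the codimension of
\[
W=\ker\bigl(\Ext^1(Q,\FF\otimes K_S)\to\Ext^1(\FF,\FF\otimes K_S)\bigr)
\]
in $\Ext^1(Q,\FF\otimes K_S)=Q^\vee\otimes\Ext^1(\FO_p,\FF\otimes K_S)$, a space of
$r\times r$ matrices. Here $\FO_p$ is the skyscraper sheaf of length one.

(a) An element of rank one in $W$ gives a subsheaf $\FF'\subset\FF$ of colength one and
a non-zero map $\FF'\to\FF\otimes K_S$. Lemma~\ref{lem:stab}, with $j\leq1$, forces
$-K_S\cdot\beta=1$. By the Hodge index theorem $\beta=-K_S$ and $K_S^2=1$, so $|\beta|$
has a base point, a contradiction. Thus $W$ meets the cone of matrices of rank at most
one only in $0$. This cone has dimension $2r-1$, so $\rk\rho\geq2r-1\geq3$.

(b) A general anticanonical curve on $S$ is smooth, in every characteristic
\cite[Theorem 1.4]{KN22}. So it suffices to show that on a smooth anticanonical curve
$E=\{s=0\}$ only finitely many points $p$ can have $W\neq0$ for some $\FF$.

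A non-zero element of $W$ gives a non-zero map $\psi\colon\fm_p\FF\to\FF\otimes K_S$.
In Lemma~\ref{lem:stab} we then have
\[
j=\dim\FG/\fm_p\FG\leq\mult_p\Gamma\leq E\cdot\Gamma=-K_S\cdot\Gamma.
\]
The first inequality comes from the presentation matrix of $\FG$ at $p$. The second
holds for each component of $\Gamma$, including $E$ itself since $E^2\geq1$. So $\psi$
is an isomorphism. As $\FF$ is simple, $s\colon\FF\otimes K_S\to\fm_p\FF$ is either an
isomorphism or zero. In the first case $\FF|_E=Q$, so the support of $\FF$ cuts out the
divisor $rp$ on $E$. In the second case $\FF$ is a vector bundle of rank $r$ on $E$, we
have $\beta=-rK_S$, and we take the determinant of
$\psi\colon\FF(-p)\cong\FF\otimes K_S$. In both cases $\FO_E(rp)\cong\FO_E(\beta)$.
Hence $r=E\cdot\beta$, and only finitely many points of the genus one curve $E$ satisfy
this equation.
\end{proof}

\section{$p$-adic integration}\label{sec:int}

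A top-degree form $\omega$ on a smooth $F$-variety defines a measure $|\omega|$ on its
$F$-points, with the normalisation $\int_\FO|dt|=1$. Nowhere dense subvarieties have
measure zero, and Fubini's theorem holds along smooth morphisms; see
\cite[Chapter 7]{Ig00} and \cite[\S4]{GWZ20}.

\subsection{The canonical measure}
Let $B'\subset B$ be a standard affine chart, so that all line bundles on $B'$ are
trivial. Choose a generator $\tau$ of the canonical bundle of $B'/\FO$. Choose also a
generator of $\Omega^g_{\Pic_{\FC/B}/B}$ along the zero section over $B'$, and extend it
to a translation-invariant relative form $\eta$. Then
\[
\omega=\tau\wedge\eta
\]
generates the canonical bundle over $\FO$ of $\Pic_{\FC/B}|_{B'}$, in all degrees at once.

Since $\M_{\beta,\chi}$ is projective, we may regard
$\M^\natural_{\beta,\chi}=U_{\beta,\chi}(F)$ as a subset of $\M_{\beta,\chi}(\FO)$. On
the part of $\M^\natural_{\beta,\chi}$ lying over $B'(\FO)$ we put
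$\mu_{can}=|\omega|$. Changing $B'$, $\tau$ or $\eta$ multiplies $\omega$ by a unit on
the intersection of the two charts, and such a unit has absolute value $1$ at
$\FO$-points. So $\mu_{can}$ is well defined on $\M^\natural_{\beta,\chi}$.

This is the measure of \cite[\S3]{COW24}. By definition, that measure is computed from
any choice of local generators of the canonical bundle on the locus of semi-stable line
bundles, and the forms $\omega$ are one such choice.

For $x\in\M_{\beta,\chi}(k)$, let $\M_{\beta,\chi}(\FO)_x$ be the set of points of
$\M^\natural_{\beta,\chi}$ that reduce to $x$.

\begin{lemma}\label{lem:disc}
If $(\beta,\chi)$ is generic, then $\omega$ extends to a generator of the canonical
bundle of $h_\chi^{-1}(B')$ over $\FO$, and every $\M_{\beta,\chi}(\FO)_x$ has volume
$q^{-n}$.
\end{lemma}

\begin{proof}
The scheme $\M_{\beta,\chi}$ is smooth over $\FO$. The complement of $U_{\beta,\chi}$
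has codimension at least two, by Assumption~\ref{ass:K3} or by
Proposition~\ref{prop:codim} applied to both geometric fibres. So $\omega$ has neither
zeros nor poles on $h_\chi^{-1}(B')$. \'Etale coordinates at $x$ identify the residue
disc with $(\varpi\FO)^n$, where $\varpi$ is a uniformiser, and $|\omega|$ with the Haar
measure. The points of the disc outside $U_{\beta,\chi}(F)$ have measure zero.
\end{proof}

\subsection{The integrand}
Pulling back the gerbe $\BM^{st}_{\beta,\chi}\to\M^{st}_{\beta,\chi}$ along $F$-points
gives the function
\[
\varphi_{\beta,\chi}\colon\M^\natural_{\beta,\chi}\to\Br(F)\cong\BQ/\BZ
\xrightarrow{\ \exp(2\pi i\,\cdot)\ }\BC^*.
\]
It is locally constant \cite[Proposition 8.2.9]{Po17}. This completes the definition
\eqref{eq:def}.

\section{Gerbes and Lang's theorem}\label{sec:curves}

\subsection{The obstruction character of a curve}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $F$.
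Put $A=\Pic_{C/F}(F)$ and $A^d=\Pic^d_{C/F}(F)$. We write Picard groups additively. The
line bundles representing a point $x\in A$ form a $\BG_m$-gerbe over $F$, and taking its
class gives the exact sequence \cite[8.1/4]{BLR90}
\[
0\to\Pic(C)\to A\to\Br(F).
\]
Composing with $\Br(F)\hookrightarrow\BC^*$ as above, we get a character $\varphi$ of
$A$ with kernel $\Pic(C)$. Let $I$ be the positive generator of $\deg\Pic(C)$.

\begin{proposition}\label{prop:curve}
If $A^1\neq\emptyset$, then $\varphi^g$ is trivial on $A$. If $A^1=\emptyset$, then
$\varphi^g$ is non-trivial on $A^0$.
\end{proposition}

We deduce this from two lemmas. The second is proved in \S\ref{sec:model}.

\begin{lemma}\label{lem:det}
For $x\in A^d$ we have $\varphi(x)^{d+1-g}=1$.
\end{lemma}

\begin{proof}
Represent $x$ by a line bundle $L$ over a finite Galois extension of $F$, and choose
isomorphisms $\gamma^*L\to L$ for $\gamma$ in the Galois group. They compose correctly
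up to a scalar $2$-cocycle $c$, which represents the Brauer class of $x$. The induced
semilinear maps on the line $\det H^0(L)\otimes\det H^1(L)^{-1}$ compose correctly up to
$c^{\chi(L)}$. A basis of this line thus exhibits $c^{\chi(L)}$ as a coboundary, and
$\chi(L)=d+1-g$.
\end{proof}

\begin{lemma}\label{lem:index}
The group $A/\Pic(C)$ has at least $I$ elements.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Suppose that $x\in A^1$. By Lemma~\ref{lem:det}, $\varphi=1$ on $A^g=gx+A^0$. Hence
$\varphi(x)^g=1$ and $\varphi$ is trivial on $A^0$. Since $A=\BZ x+A^0$, the character
$\varphi^g$ is trivial.

Now suppose that $\varphi^g$ is trivial on $A^0$. By Lemma~\ref{lem:det} so is
$\varphi^{g-1}$, hence so is $\varphi$, that is, $A^0\subset\Pic(C)$. Therefore
$\deg\colon A/\Pic(C)\to\BZ/I\BZ$ is injective. By Lemma~\ref{lem:index} it is
surjective, so $A^1\neq\emptyset$.
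\end{proof}

\subsection{Frobenius on a regular model}\label{sec:model}
Let $\FX$ be a regular, flat, projective model of $C$ over $\FO$
\cite[Proposition 10.1.8]{Liu02}. Let $\breve F$ be the completed maximal unramified
extension of $F$, with valuation ring $\breve\FO$ and Frobenius $\sigma$, so that
$\breve F^\sigma=F$. The scheme $X=\FX\otimes\breve\FO$ is again regular, and $\sigma$
acts on it. Put $X_j=X\otimes\breve\FO/\varpi^{j+1}$.

Let $\Lambda$ be the free abelian group on the irreducible components of $X_0$, which
$\sigma$ permutes. Vertical divisors, such as $X_0=\operatorname{div}(\varpi)$, are
elements of $\Lambda$. The degrees of a line bundle on the reduced components give a
$\sigma$-equivariant map $\md\colon\Pic(X)\to\Lambda$. Summing the coefficients over each
$\sigma$-orbit gives a surjection
\[
\Sigma\colon\Lambda\to\BZ^{\{\text{orbits}\}}\qquad\text{with kernel }(\sigma-1)\Lambda.
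\]

Let $z$ be a closed point of $\FX$ or of $X$ at which the reduced special fibre is
regular. Lift a uniformiser of the reduced fibre at $z$, and let $D_z$ be its zero scheme
in the spectrum of the local ring at $z$. As the base is henselian, $D_z$ is finite over
it. So $D_z$ is a horizontal divisor that meets the reduced fibre only at $z$, and
transversally. Its degree on the generic fibre is $m\deg z$, where $m$ is the
multiplicity of the component through $z$. The divisors $D_z$ on $X$ show that $\md$ is
surjective.

Lang's theorem \cite{La56} says that $\sigma-1$ is surjective on $G(\bar k)$ for every
smooth connected commutative algebraic group $G$ over $k$.

\begin{lemma}\label{lem:lang}
Every $N\in\Pic(X)$ with $\Sigma(\md N)=0$ lies in $(\sigma-1)\Pic(X)$.
\end{lemma}

\begin{proof}
We have $\md N\in(\sigma-1)\Lambda$ and $\md$ is surjective, so we may assume $\md N=0$.
Then $N|_{X_0}$ is a $\bar k$-point of the identity component of $\Pic_{\FX_k/k}$, which
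is smooth \cite[9.2/13 and 8.4/2]{BLR90}. By Lang's theorem $N|_{X_0}=(\sigma-1)L_0$ for
some $L_0\in\Pic(X_0)$.

Since $X_0$ is a curve, there are $\sigma$-equivariant exact sequences
\[
H^1(\FX_k,\FO_{\FX_k})\otimes_k\bar k\to\Pic(X_{j+1})\to\Pic(X_j)\to0,
\]
and $\sigma-1$ is surjective on the first term. So any solution $L_j$ of
$(\sigma-1)L_j=N|_{X_j}$ lifts to a solution $L_{j+1}$ on $X_{j+1}$. Finally
$\Pic(X)=\varprojlim\Pic(X_j)$, by the theorem on formal functions and Grothendieck's
existence theorem \cite[4.1.5 and 5.1.6]{EGA3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:index}]
Let $e$ be the greatest common divisor of the entries of $\Sigma(X_0)$. An orbit of $r$
components of multiplicity $m$ contributes the entry $mr$.

We first check that $I$ divides $e$. A component in such an orbit is defined over
$\mathbb F_{q^r}$. By Weil's bound, for every large $\ell$ it has an
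$\mathbb F_{q^{r\ell}}$-point at which the reduced fibre is regular. The image
$z\in\FX$ of this point has degree dividing $r\ell$, so $D_z$ shows that $I$ divides
$mr\ell$. Two consecutive values of $\ell$ give $I\mid mr$.

Now choose a vertical divisor $V$ with
\[
e\,\Sigma(V)=\Sigma(X_0).
\]
Then $eV-X_0\in(\sigma-1)\Lambda$. As $X_0$ is principal, $e\md\FO_X(V)$ lies in
$(\sigma-1)\Lambda$, and so $\Sigma(\md\FO_X(V))=0$. Lemma~\ref{lem:lang} gives
$L\in\Pic(X)$ with
\[
(\sigma-1)L=\FO_X(V).
\]
Since $V$ is vertical, the restriction of $L$ to $C_{\breve F}$ is a $\sigma$-fixed
element of $\Pic_{C/F}(\breve F)$, that is, a point $x\in A$.

Suppose that $jx\in\Pic(C)$ for an integer $j$. Extend this line bundle to $\FX$ and let
$N$ be its pullback to $X$, so that $\sigma N=N$. Then $jL-N$ is trivial on the generic
fibre, so it equals $\FO_X(V')$ with $V'$ vertical. Applying $\sigma-1$ shows that the
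vertical divisor $jV-(\sigma-1)V'$ is principal. A function with vertical divisor is a
unit on $C_{\breve F}$, hence a constant. Thus
\[
jV-(\sigma-1)V'=aX_0\qquad\text{for some }a\in\BZ.
\]
Applying $\Sigma$ gives $j=ae$. So $x$ has order at least $e\geq I$ in $A/\Pic(C)$.
\end{proof}

\section{Main theorem}

For $y\in B(k)$, choose a chart $B'$ containing $y$, with forms $\tau$ and $\eta$ as in
Section~\ref{sec:int}. Let $B_y$ be the set of $b\in B(\FO)$ that reduce to $y$ and for
which the curve $C_b=\FC_b\otimes F$ is smooth. Write $A^d_b=\Pic^d_{C_b/F}(F)$, and put
\[
v(b)=\begin{cases}\int_{A_b^0}|\eta_b|&\text{if }A^1_b\neq\emptyset,\\[2pt]
0&\text{otherwise.}\end{cases}
\]
None of these objects involves $\chi$, so the following statement contains
Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $S$ be as in Theorem~\ref{thm:intro}.
\begin{enumerate}
\item If $(\beta,\chi)$ is generic, then $\pBPS_{\beta,\chi}\equiv q^{-n}$.
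\item For every $\chi\in\BZ$ and $y\in B(k)$,
\[
\sum_{x\in h_\chi^{-1}(y)(k)}\pBPS_{\beta,\chi}(x)=\int_{B_y}v(b)\,|\tau|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The gerbe is defined on all of $\M_{\beta,\chi}$, and $\Br(\FO)=\Br(k)=0$. So
$\varphi_{\beta,\chi}\equiv1$, and we conclude by Lemma~\ref{lem:disc}.

(2) Put $d=\chi+g-1$. The sum is the integral of $\varphi^g_{\beta,\chi}$ over the points
of $U_{\beta,\chi}(F)$ whose image in $B(\FO)$ reduces to $y$. The map
$U_{\beta,\chi}\to B$ is smooth, so the points with singular support have measure zero.
The fibre over $b\in B_y$ is $A^d_b$, and on it $\varphi_{\beta,\chi}$ is the character
$\varphi$ of $C_b$. By Fubini's theorem the sum equals
\[
\int_{B_y}\Bigl(\int_{A^d_b}\varphi^g\,|\eta_b|\Bigr)|\tau|.
\]
We evaluate the inner integral by Proposition~\ref{prop:curve}. If $A^1_b\neq\emptyset$,
then $A^d_b$ is a translate of $A^0_b$ and $\varphi^g=1$, so the integral is $v(b)$. If
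$A^1_b=\emptyset$, there is $a\in A^0_b$ with $\varphi(a)^g\neq1$. Translation by $a$
preserves $A^d_b$ and $|\eta_b|$, and it multiplies the integrand by $\varphi(a)^g$. So
the integral is $0=v(b)$.
\end{proof}

\begin{rmk}\label{rmk:conv}
The convergence of \eqref{eq:def}, which is implicit in \cite{COW24}, can be checked as
follows when $F$ has characteristic $0$. In the K3 case we use Assumption~\ref{ass:K3}
for $\chi=1$. Let $P^d$ be the restriction of $\Pic^d_{\FC/B}$ to $B'_F\cap B^{sm}$. By
resolution of singularities, $P^d$ is open and dense in a smooth variety $Y^d$ that is
proper over $B'_F$. The points of $Y^d(F)$ over $B'(\FO)$ form a compact set, so it is
enough to see that $\omega$ has no pole on $Y^d$.

In characteristic $0$, a top form on such a model has a pole if and only if its pullback
under a dominant, generically finite rational map of such models over $B'_F$ has one. With
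$c=H\cdot\beta$, the map $P^d\to P^0$, $L\mapsto L^{\otimes c}(-dH)$, is finite \'etale
and pulls $\omega$ back to $c^g\omega$. So the absence of poles does not depend on $d$.
It holds for $d=g$ by Lemma~\ref{lem:disc}, since $(\beta,1)$ is generic.
\end{rmk}

\begin{rmk}
The proof of (2) sees the surface only through the family $\FC\to B$ and the properness of
$h_\chi$. It applies without change to usual and meromorphic Higgs bundles, with the
spectral curves in place of $\FC$ and the Hitchin map in place of $h_\chi$.
\end{rmk}

\begin{thebibliography}{DHKSV26}

\bibitem[BL99]{BL99} S.~Bosch and Q.~Liu, \emph{Rational points of the group of components
of a N\'eron model}, Manuscripta Math. \textbf{98} (1999), 275--293.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[COW24]{COW24} F.~Carocci, G.~Orecchia and D.~Wyss, \emph{BPS invariants from
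$p$-adic integrals}, Compos. Math. \textbf{160} (2024), 1525--1550. Numbering as in
arXiv:2112.12103.

\bibitem[CTS96]{CTS96} J.-L.~Colliot-Th\'el\`ene and S.~Saito, \emph{Z\'ero-cycles sur les
vari\'et\'es $p$-adiques et groupe de Brauer}, Int. Math. Res. Not. (1996), no.~4, 151--160.

\bibitem[DHKSV26]{DHKSV26} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann and
E.~Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence},
arXiv:2607.01355.

\bibitem[EGA III]{EGA3} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique
III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[GWZ20]{GWZ20} M.~Groechenig, D.~Wyss and P.~Ziegler, \emph{Mirror symmetry for
moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. \textbf{221}
(2020), 505--596.

\bibitem[GWZ24]{GWZ24} M.~Groechenig, D.~Wyss and P.~Ziegler, \emph{Twisted points of
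quotient stacks, integration and BPS-invariants}, arXiv:2409.17358.

\bibitem[GWZ]{GWZ26} M.~Groechenig, D.~Wyss and P.~Ziegler, \emph{$\chi$-independence for
K3-surfaces via $p$-adic integration}, preprint.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Huy16]{Hu16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University
Press, 2016.

\bibitem[Igu00]{Ig00} J.-I.~Igusa, \emph{An introduction to the theory of local zeta
functions}, AMS/IP, 2000.

\bibitem[IL15]{IL15} O.~Iena and A.~Leytem, \emph{On the singular sheaves in the fine
Simpson moduli spaces of $1$-dimensional sheaves}, arXiv:1511.01847.

\bibitem[KN22]{KN22} T.~Kawakami and M.~Nagaoka, \emph{Pathologies and liftability of Du Val
del Pezzo surfaces in positive characteristic}, Math. Z. \textbf{301} (2022);
arXiv:2008.07700.

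\bibitem[Lan56]{La56} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math.
\textbf{78} (1956), 555--563.

\bibitem[Lan04]{La04} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic},
Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem[LeP93]{LP93} J.~Le Potier, \emph{Faisceaux semi-stables de dimension $1$ sur le plan
projectif}, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993), 635--678.

\bibitem[Lic69]{Li69} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic
fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem[Liu02]{Liu02} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford
University Press, 2002.

\bibitem[MS23]{MS23} D.~Maulik and J.~Shen, \emph{Cohomological $\chi$-independence for
moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. \textbf{27}
(2023), 1539--1586.

\bibitem[Muk84]{Mu84} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on
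an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Poo17]{Po17} B.~Poonen, \emph{Rational points on varieties}, AMS, 2017.

\bibitem[Roq66]{Ro66} P.~Roquette, \emph{Splitting of algebras by function fields of one
variable}, Nagoya Math. J. \textbf{27} (1966), 625--642.

\bibitem[Sti10]{St10} J.~Stix, \emph{On the period-index problem in light of the section
conjecture}, Amer. J. Math. \textbf{132} (2010), 157--180. Numbering as in arXiv:0802.4125.

\bibitem[Yua23]{Yu23} Y.~Yuan, \emph{Sheaves on non-reduced curves in a projective surface},
Sci. China Math. \textbf{66} (2023), 237--250.

\end{thebibliography}
\end{document}
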